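\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GM}{\mathcal{G}_M}
\newcommand{\GU}{\mathcal{U}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\El}{\mathsf{El}\,}
\newcommand{\Path}{\mathsf{Path}\,}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\isProp}{\mathsf{isProp}\,}
\newcommand{\isContr}{\mathsf{isContr}\,}
\newcommand{\isEquiv}{\mathsf{isEquiv}\,}
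\newcommand{\isZero}{\mathsf{isZero}\,}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\sq}{\mathsf{sq}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\ua}{\mathsf{ua}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\tr}[1]{\lVert #1\rVert}

\title{Predicate Semantics of Type Theory\\ over a Nonstandard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We interpret dependent type theory with one univalent universe and propositional
truncation by placing a {\em logical predicate} over the groupoid model, the latter being
computed in a countable nonstandard model of set theory. This gives a short proof, without
sheaves or stacks, of the theorem of Coquand, Mannaa and Ruch that this type theory proves
neither countable choice nor Markov's principle.
\end{abstract}

\section{Introduction}

The groupoid model \cite{HS} is the most elementary model of a univalent universe. Built
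in classical set theory, it satisfies both {\em countable choice} and {\em Markov's
principle}, so something has to be added to it in order to obtain the following result of
Coquand, Mannaa and Ruch \cite{CMR}.

\begin{theorem}\label{main}
Neither countable choice nor Markov's principle is derivable in dependent type theory with
one univalent universe and propositional truncation.
\end{theorem}

The proof in \cite{CMR} interprets types as stacks, over the interval $(0,1)$ for the
first principle and over Cantor space for the second. Each type there carries an operation
that glues descent data and commutes strictly with restriction, and this operation has to
be constructed for each type former. Later models cover a whole hierarchy of univalent
universes, using cubical presheaves and left exact modalities \cite{CRS,CHS} or model
categories presenting $\infty$-toposes \cite{Shulman19}. Countable choice also fails in
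cubical sets if the meta-theory satisfies Brouwer's continuity principle \cite{Swan}.
For Markov's principle there are proofs without univalence \cite{CM,GSS}, and \cite{CMR}
gives a second argument that starts from a model of constructive set theory in which the
principle already fails.

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. We take the
groupoid model inside a {\em countable nonstandard} model $M$ of set theory and equip each
type with a set-valued predicate, defined outside $M$. On the natural numbers the predicate
is ``being standard''. Countable choice would then imply that $M$ contains an extension of
every binary sequence, which is impossible since $M$ is countable. Markov's principle would
imply that every number of $M$ is standard. One model thus serves for both principles, and
it involves no coverings, descent data or inductive completions. Besides the groupoid model
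we rely only on compactness, the L\"owenheim--Skolem theorem, and the fact that invertible
maps are equivalences.

The ingredients are known. The construction is a form of Freyd's {\em cover}, or scone; see
\cite{Moerdijk} for the question of which principles such a cover inherits. The closest
work for type theory is that of Shulman \cite{Shulman15}, who glues along a groupoid-valued
global sections functor in the presence of univalence in order to prove homotopy
canonicity. Our clauses for products and sums are the usual ones for parametricity
\cite{BJP}, in the algebraic style of \cite{Coquand,KHS}, and the clause for the universe
goes back to Girard's reducibility candidates. Putting the standard numbers underneath a
nonstandard model is Smory\'nski's method for Heyting arithmetic, where it applies in
particular to Markov's principle \cite{Smorynski}. Our contribution is to combine these
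ideas into a proof of Theorem~\ref{main}. No gluing theorem is assumed: since the
predicates are set-valued, the rules can be checked directly.

We begin by fixing the type theory and recalling its groupoid model. We then define the
predicate model and go through the type formers one at a time. The two counterexamples
come last.

\section{Type theory}\label{sec:tt}

Let $\T$ be the type theory of \cite{CMR}. Its contexts, substitutions, types and terms
form a category with families \cite{Dybjer}, with context extension $\Gamma.A$, projection
$\p$, variable $\q$ and pairing $(\sigma,a)$. We use named variables for readability. The
theory has the following structure, all of which is stable under substitution.

\begin{itemize}
\item Dependent products $\Pi AB$ and sums $\Sigma AB$, with their $\beta$ and $\eta$ laws.

\item Identity types $\Path A\,a\,b$, with $\refl$ and an eliminator $\J$ that computes on
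$\refl$.

\item The type $\N$ and the finite types $\bot$, $\top$, $\Bool$, with dependent
elimination into all types and the usual computation rules.

\item Two judgements on types, {\em small} and {\em discrete}. The types $\N$, $\bot$,
$\top$, $\Bool$ are both. The type $\Pi AB$ is small if $A$ and $B$ are, and discrete if
$B$ is. The type $\Path A\,a\,b$ is discrete, and it is small if $A$ is. We also allow
$\Sigma AB$ to be small, or discrete, when both $A$ and $B$ are.

\item A universe $\U$, with a code $|A|:\U$ for each small discrete type $A$ and a small
discrete type $\El a$ for each $a:\U$, such that $\El|A|=A$ and $|\El a|=a$.

\item Univalence: a term of type $\Pi(a\,b:\U)\,\isEquiv\iota$, where
$\iota:\Path\U\,a\,b\to(\El a\simeq\El b)$ is defined by $\J$ from the identity
equivalence.

\item Propositional truncation: a type $\tr A$ with terms $\inc:A\to\tr A$ and
$\sq:\isProp\tr A$, and a term $\rec\,h\,f:\tr A\to B$ for any $h:\isProp B$ and
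$f:A\to B$. We also allow the equation $\rec\,h\,f\,(\inc\,a)=f\,a$.
\end{itemize}

The abbreviations used here are those of \cite{HoTT}:
\begin{gather*}
\isProp A=\Pi(x\,y:A)\,\Path A\,x\,y\qquad
\isContr A=\Sigma(x:A)\,\Pi(y:A)\,\Path A\,x\,y\\
\isEquiv f=\Pi(y:B)\,\isContr(\Sigma(x:A)\,\Path B\,(f\,x)\,y)\qquad
(A\simeq B)=\Sigma(f:A\to B)\,\isEquiv f
\end{gather*}
A {\em model} is an algebra for these operations and equations. The syntax is the initial
model, so a closed type is underivable as soon as it has no closed term in some model.

\section{Groupoid model}\label{sec:gpd}

Our meta-theory is ZFC with a Grothendieck universe $\GU$ containing $\nats$. We recall the
model $\G$ of Hofmann and Streicher \cite{HS}.

A context is a groupoid, whose arrows we call {\em paths}, and a substitution is a functor.
A type over $\Gamma$ is a functor $A$ from $\Gamma$ to groupoids; we write $\alpha\cdot u$
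for the action of a path $\alpha$. The groupoid $\Gamma.A$ has objects $(\rho,u)$ with $u$
in $A\rho$. A path $(\rho,u)\to(\rho_1,u_1)$ consists of a path $\alpha:\rho\to\rho_1$ and
a path $\alpha\cdot u\to u_1$ in $A\rho_1$. A term is a section of $\Gamma.A\to\Gamma$.

The fibre $(\Sigma AB)\rho$ is the groupoid of pairs, and $(\Pi AB)\rho$ is the groupoid of
sections of $B$ over $A\rho$ and natural transformations between them. The fibre
$(\Path A\,a\,b)\rho$ is the set of paths $a\rho\to b\rho$ in $A\rho$, with $\refl$ the
identity path. The types $\N,\bot,\top,\Bool$ are the constant sets
$\nats,\emptyset,\{0\},\{0,1\}$. We take from \cite{HS} that this interprets the first
three items of Section~\ref{sec:tt}.

A type is {\em small} if its fibres belong to $\GU$. It is {\em discrete} if in each fibre
the set of paths from $u$ to $v$ is $\{0\mid u=v\}$. A discrete type is thus a functor to
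sets, and a term of it is a natural family of elements. We call a discrete type
{\em truth-valued} if its fibres are subsets of $\{0\}$.

To make these notions stable on the nose, we code the objects and paths of sums and
products following Aczel \cite{Aczel}. With $0=\emptyset$, a pair $(x,y)$ is coded by
$(\{0\}\times x)\cup(\{1\}\times y)$ and a function $f$ by
$\{\langle x,y\rangle\mid y\in f(x)\}$. The pair $(0,0)$, and any function whose values are
all $0$, then have code $0$. Consequently:
\begin{quote}
$(*)$\quad $\Pi AB$ is discrete, or truth-valued, whenever $B$ is, and $\Sigma AB$ is
discrete, or truth-valued, whenever $A$ and $B$ are.
\end{quote}
The rules for smallness follow from the closure properties of $\GU$.

The universe $\U$ is the groupoid of sets in $\GU$ and bijections. A functor $\Gamma\to\U$
is the same thing as a small discrete type, which gives $\El$ and $|\cdot|$. For a function
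$f$ between sets, $\isEquiv f$ has at most one element, and has one exactly when $f$ is
bijective. The map $\iota$ sends a bijection to itself, seen as an equivalence. It
therefore has a strict inverse $\ua$, which sends an equivalence to its underlying
bijection, and univalence holds \cite[5.4]{HS}.

\subsection{Propositional truncation}

As in \cite{CMR}, let $\tr A\rho$ have the objects of $A\rho$ and exactly one path between
any two of them. The term $\inc$ is the identity on objects, and $\sq$ picks the unique
paths. Suppose that $h:\isProp B$. Any two objects $u,v$ of a fibre of $B$ are joined by
$h\,u\,v$. By naturality, any path $u\to v$ composed with $h\,u\,u$ gives $h\,u\,v$, so
there is no other path. Hence any choice of objects in the fibres of $B$ extends uniquely
to a term, and we let $\rec\,h\,f$ agree with $f$ on objects. This makes $\G$ a model of
$\T$.

\section{Predicate model}\label{sec:pred}

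\subsection{A nonstandard groupoid model}

Let $W$ be the set $\GU\cup\Pow(\GU)\cup\Pow(\Pow(\GU))\cup\cdots$. An operation of $\G$
with arguments in $\Pow^n(\GU)$ has its value in $\Pow^{n+k}(\GU)$ for some $k$, so $\G$
restricts to a model contained in $W$. We regard $W$ as a first-order structure, with
symbols for $\in$, $\GU$, $\nats$ and for the sorts and operations of this model.

Add to the complete theory of $W$ a constant $\omega$ and the axioms $\omega\in\nats$,
$\omega\neq0$, $\omega\neq1,\dots$. Finitely many of these can always be satisfied in $W$.
By compactness and the L\"owenheim--Skolem theorem, the whole theory has a {\em countable}
model $M$, which we fix. The rules of $\T$ and the descriptions in Section~\ref{sec:gpd}
are first-order statements true in $W$, hence true in $M$. The groupoid model of $M$ is
therefore a model $\GM$ of $\T$.

For $X$ in $M$, let $X^\circ$ be the set of all $x$ in $M$ such that $M\models x\in X$. We
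identify $\nats$ with the set of {\em standard} numbers of $M$, that is, with the values of
the numerals. The number $\omega$ is not standard. Applying $(\cdot)^\circ$ to sets of
objects and of paths, we can view a groupoid of $M$ from the outside.

\begin{lemma}\label{ext}
The operation $(\cdot)^\circ$ sends contexts, substitutions, types and terms of $\GM$ to
those of $\G$, and commutes with identities, composition and substitution. The groupoid
$1^\circ$ is terminal, and there are canonical isomorphisms
\[
(\Gamma.A)^\circ\cong\Gamma^\circ.A^\circ\qquad\qquad
(\Path A\,a\,b)^\circ\cong\Path A^\circ\,a^\circ\,b^\circ
\]
compatible with $\p$, $\q$, $\refl$ and substitution. Moreover $\bot^\circ=\emptyset$,
$\top^\circ=\{0\}$ and $\Bool^\circ=\{0,1\}$.
\end{lemma}

\begin{proof}
The laws for groupoids, functors and sections quantify only over individual objects and
paths. So do the descriptions of substitution, context extension, path types and finite
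types. To say that $M$ satisfies such a statement is to say that it holds of the
corresponding sets $X^\circ$.
\end{proof}

We leave these isomorphisms implicit. When applied to a term in a context of variables,
the lemma shows that the term formers of $\GM$ act on the groupoids $A^\circ$ and still
satisfy their equations. For example, $f:(\Pi AB)^\circ$ and $x:A^\circ$ give
$f\,x:B^\circ(x)$, and $(\lambda b)^\circ\,x=b^\circ(x)$. Products and $\N$ are {\em not}
preserved: $(\Pi AB)^\circ$ contains only the functions of $M$, and $\N^\circ$ contains
$\omega$.

\subsection{Predicates and witnesses}

Each item of the new model has a {\em base} in $\GM$, denoted by the same letter as the
item, and a primed component in $\G$.

\begin{itemize}
\item A context is a context $\Gamma$ of $\GM$ with a groupoid $\Gamma'$ and a functor
$e:\Gamma'\to\Gamma^\circ$.

\item A substitution is a substitution $\sigma:\Delta\to\Gamma$ of $\GM$ with a functor
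$\sigma':\Delta'\to\Gamma'$ such that $e\sigma'=\sigma^\circ e$.

\item A type is a type $\Gamma\vdash A$ of $\GM$ with a {\em discrete} type
$\Gamma',x:A^\circ\vdash A'(x)$ of $\G$, its {\em predicate}.

\item A term is a term $\Gamma\vdash a:A$ of $\GM$ with a term
$\Gamma'\vdash a':A'(a^\circ)$ of $\G$, its {\em witness}.
\end{itemize}

Here and below, $A^\circ$ and $a^\circ$ are pulled back to $\Gamma'$ along $e$. Composition
and substitution are componentwise. For the empty context we take $1'=1$, and we put
\[
(\Gamma.A)'=\Gamma'.A^\circ.A'\qquad e(\gamma,x,x')=(e\gamma,x)\qquad
\p'=\p\p\qquad \q'=\q\qquad (\sigma,a)'=(\sigma',a^\circ,a')
\]
For a substitution $\tau$ into $\Gamma.A$, the condition $e\tau'=\tau^\circ e$ says that
$\p\tau$ is again a substitution and that the middle component of $\tau'$ is
$(\q\tau)^\circ$. The laws of a category with families thus follow from those of $\GM$ and
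$\G$.

We declare a type $A$ to be {\em small} if its base is small, and {\em discrete} if its
base is discrete and $A'$ is truth-valued. If $A'$ is truth-valued, a base term $a$ has at
most one witness, and it has one exactly when $A'(a^\circ)$ is inhabited at every object of
$\Gamma'$.

On bases, every type former and term former will be that of $\GM$. The rules for smallness
are therefore inherited, and it remains to give predicates and witnesses. We leave the
context $\Gamma'$ implicit. Each clause below is an expression of $\G$, or is given object
by object over $\Gamma'$, or is characterized by a uniqueness property. In all three cases
it commutes with substitution.

\subsection{Dependent products and sums}

For products we define
\begin{gather*}
(\Pi AB)'(f)=\Pi(x:A^\circ)\,\Pi(x':A'(x))\,B'(x,x',f\,x)\\
(\lambda b)'=\lambda x.\lambda x'.\,b'\qquad\qquad (f\,a)'=f'\,a^\circ\,a'
\end{gather*}
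and for sums
\begin{gather*}
(\Sigma AB)'(z)=\Sigma(x':A'(z.1))\,B'(z.1,x',z.2)\\
(a,b)'=(a',b')\qquad\qquad (z.1)'=z'.1\qquad\qquad (z.2)'=z'.2
\end{gather*}

\begin{proposition}\label{pisigma}
These clauses interpret dependent products and sums.
\end{proposition}

\begin{proof}
The witnesses have the required types because $(\lambda b)^\circ\,x=b^\circ(x)$,
$(a,b)^\circ.1=a^\circ$ and $(a,b)^\circ.2=b^\circ$. On witnesses, the $\beta$ and $\eta$
laws are those of $\G$. By $(*)$ the two predicates are discrete types of $\G$, and the
rules for the judgement ``discrete'' hold.
\end{proof}

\subsection{Universe of subsets}

An object $X$ of $\U^\circ$ is a small set of $M$. We let $\U'(X)$ be the set of {\em all}
subsets of $X^\circ$, whether or not they come from $M$. A bijection acts on subsets by
direct image. For a term $a:\U$ and a small discrete type $A$ we put
\[
(\El a)'(x)=\{0\mid x\in a'\}\qquad\qquad |A|'=\{x\in A^\circ\mid 0\in A'(x)\}
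\]

\begin{proposition}
The type $\El a$ is small and discrete, and we have $\El|A|=A$ and $|\El a|=a$.
\end{proposition}

\begin{proof}
Over a discrete base, a truth-valued predicate amounts to a family of subsets
$P\gamma\subseteq A^\circ\gamma$ such that each path $\gamma\to\gamma_1$ of $\Gamma'$
carries $P\gamma$ onto $P\gamma_1$. This is also what a term of type $\U'(|A|^\circ)$ is.
The two clauses are the two directions of this bijection.
\end{proof}

\subsection{Paths}

A path $p:x\to y$ in a fibre of $A^\circ$ acts as a bijection from $A'(x)$ to $A'(y)$. We
define
\[
(\Path A\,a\,b)'(p)=\{0\mid p\cdot a'=b'\}\qquad\qquad(\refl\,a)'=0
\]
This predicate is the type $\Path A'(b^\circ)\,(p\cdot a')\,b'$ of $\G$. It is
truth-valued, so path types are discrete.

\begin{proposition}
These clauses interpret identity types.
\end{proposition}

\begin{proof}
Let $\Theta$ be the context $\Gamma,x:A,y:A,p:\Path A\,x\,y$, and let
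$r:\Gamma.A\to\Theta$ send $x$ to $(x,x,\refl\,x)$. Given a type $C$ over $\Theta$ and a
term $c:Cr$, the eliminator of $\GM$ provides a base term $j$ of $C$ with $jr=c$. We show
that $j$ has a unique witness $j'$ such that $j'r'=c'$. The eliminator is then obtained
from $(j,j')$ by substitution, and it computes on $\refl$.

An object of $\Theta'$ is a tuple $(\gamma,x,x',y,y',p,0)$ with $p\cdot x'=y'$. This is the
same as a path $(\gamma,x,x')\to(\gamma,y,y')$ of $(\Gamma.A)'$ lying over an identity of
$\Gamma'$. The paths of $\Theta'$ are the commuting squares between such paths, and $r'$
sends an object to its identity path. Thus $r'$ is full, and every object $\theta$ of
$\Theta'$ admits a path $\alpha:r'\delta\to\theta$.

Now $C'(j^\circ)$ is a set-valued functor on $\Theta'$, so naturality forces
$j'\theta=\alpha\cdot c'\delta$. Two choices of $\alpha$ differ by a path in the image of
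$r'$, and so give the same value by naturality of $c'$. The formula therefore defines a
natural family, which extends $c'$.
\end{proof}

\subsection{Natural numbers and Booleans}

The predicate on $\bot$, $\top$ and $\Bool$ is constantly $\{0\}$, and
\[
\N'(x)=\{0\mid x\text{ is standard}\}
\]

\begin{proposition}
These clauses interpret $\N$ and the finite types, and these types are small and discrete.
\end{proposition}

\begin{proof}
The predicates are truth-valued. The constructors have witnesses, since zero is standard
and so is the successor of a standard number.

We have $(\Gamma.\N)'\cong\Gamma'\times\nats$. Let $C$ be a type over $\Gamma.\N$, with a
term $c$ for the case of zero and a term $d$ for the successor case, and let $t$ be the
base term of $C$ that they define by recursion in $\GM$. We define its witness by recursion
on $n\in\nats$:
\[
t'(\gamma,0)=c'\gamma\qquad\qquad
t'(\gamma,n+1)=d'(\gamma,n,0,t^\circ(\gamma,n),t'(\gamma,n))
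\]
These elements lie in the required sets because $t^\circ$ satisfies the recursion
equations. They are natural in $\gamma$ by induction on $n$, and the computation rules
hold by definition. By Lemma~\ref{ext} the finite types have no new elements, so the
witnesses of their eliminators are defined by cases.
\end{proof}

\subsection{Univalence}

\begin{proposition}
The universe is univalent.
\end{proposition}

\begin{proof}
We work in the context $a,b:\U$. The types $\Path\U\,a\,b$ and $\El a\simeq\El b$ have
truth-valued predicates, the second one by $(*)$. The base of $\iota$ is the map $\iota$ of
$\GM$, which has the strict inverse $\ua$. It suffices to show that $\ua$ has a witness.
Indeed, the two composites are then identities, since witnesses are unique, and a map with
a two-sided inverse is an equivalence \cite[Theorems 4.2.3 and 4.2.6]{HoTT}.

An object of the primed context consists of two small sets $X,Y$ of $M$ with subsets
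$P\subseteq X^\circ$ and $Q\subseteq Y^\circ$. Take an equivalence from $X$ to $Y$ in $M$
that satisfies the predicate, and let $f$ be its underlying bijection. We must show that
$f(P)=Q$. The predicate on the first component says that $f(P)\subseteq Q$. Let $y$ be in
$Q$. The predicate on the second component implies that the centre $(x,p)$ of the fibre
over $y$ satisfies its own predicate, so $x\in P$. As $p$ is a path in a discrete groupoid,
we have $f\,x=y$.
\end{proof}

\subsection{Propositional truncation}

The predicate on a truncation ignores its argument:
\[
\tr A'(z)=\{0\mid A'(x)\text{ is inhabited for some object }x\text{ of }A^\circ\}
\]
The condition is invariant under the paths of $\Gamma'$, so this is a truth-valued type.

\begin{proposition}\label{trunc}
This clause interprets propositional truncation.
\end{proposition}

\begin{proof}
The term $\inc$ has a witness by definition. The predicate of $\isProp\tr A$ only asks for
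equations between elements of $\{0\}$, so $\sq$ has a witness too.

Let $h:\isProp B$ and $f:A\to B$, and consider an object of $\Gamma'$ at which $\tr A'$
holds. We claim that, at this object, $B'(y)$ is a singleton for every $y$ in $B^\circ$.
There are $x$ and $x'\in A'(x)$, which give $y_0=f^\circ x$ and $y_0'=f'\,x\,x'$ in
$B'(y_0)$. Then $(h^\circ\,y_0\,y)\cdot y_0'$ is an element of $B'(y)$, and $h'$ states that
it is equal to every element of $B'(y)$.

It follows that the base term $\rec\,h\,f$ has exactly one witness. The witnesses of
$\rec\,h\,f\,(\inc\,a)$ and $f\,a$ lie in the same singleton, so they agree.
\end{proof}

Propositions \ref{pisigma}--\ref{trunc} together give:

\begin{theorem}
The predicate model is a model of $\T$.
\end{theorem}

\begin{remark}
The universe can also be made closed under truncation. Fix a choice function on $W$ and add
it to the language. In Section~\ref{sec:gpd}, take $\tr A\rho$ to be
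$\{0\mid A\rho\text{ has an object}\}$, and let $\rec\,h\,f$ pick the chosen object of
$B\rho$. The equation for $\rec$ then holds only up to a path, but $\tr A$ is small and
discrete, both in $\GM$ and in the predicate model. The rest of the paper applies
unchanged.
\end{remark}

\section{Countable choice}

Countable choice is the type
\[
\CC=\Pi(A:\N\to\U)\ \big(\Pi(n:\N)\,\tr{\El(A\,n)}\big)\to\tr{\Pi(n:\N)\,\El(A\,n)}
\]
Each $f$ in $(\N\to\Bool)^\circ$ restricts to a binary sequence on the standard numbers.
Since $M$ is countable, there is a sequence $b:\nats\to\{0,1\}$ that is not of this form.

Let $A:\N\to\U$ be the closed term with base $\lambda n.|\Bool|$ whose witness assigns to a
standard number $n$ the subset $\{b(n)\}$ of $\Bool^\circ$. There is no naturality
condition to check, as $\N^\circ$ has only identity paths.

\begin{proposition}\label{cc}
In the predicate model,
\begin{enumerate}
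\item $\Pi(n:\N)\,\tr{\El(A\,n)}$ has a closed term;
\item $\tr{\Pi(n:\N)\,\El(A\,n)}$ has no closed term.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first item take the base term $\lambda n.\,\inc\,0$. It has a witness because
$\{b(n)\}$ is inhabited for each standard $n$.

For the second, the witness of a closed term would assert that some $f$ in
$(\N\to\Bool)^\circ$ satisfies the predicate of $\Pi(n:\N)\,\El(A\,n)$. This means that
$f\,n=b(n)$ for all standard $n$, contrary to the choice of $b$.
\end{proof}

\begin{corollary}\label{corcc}
The type $\CC$ has no closed term in the predicate model, and so it is not derivable in
$\T$.
\end{corollary}

The identity on bases embeds $\El(A\,n)$ into $\Bool$. The argument thus applies already
to choice from a sequence of inhabited sets of Booleans.

\section{Markov's principle}

Write $\neg A$ for $A\to\bot$. Let $\isZero\!:\Bool\to\U$ be defined by cases, sending $0$
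to $|\top|$ and $1$ to $|\bot|$, and let $E(h)$ be $\Sigma(x:\N)\,\El(\isZero(h\,x))$.
Markov's principle is the type
\[
\MP=\Pi(h:\N\to\Bool)\ \neg\neg E(h)\to E(h)
\]
In $M$ there is a function $h$ from numbers to Booleans that takes the value $0$ at
$\omega$ and nowhere else. The predicate on $\Bool$ always holds, so $h$ is a closed term
of type $\N\to\Bool$ in the predicate model.

\begin{proposition}
In the predicate model,
\begin{enumerate}
\item $\neg\neg E(h)$ has a closed term;
\item neither $E(h)$ nor $\tr{E(h)}$ has a closed term.
\end{enumerate}
\end{proposition}

\begin{proof}
The only object of $E(h)^\circ$ is $(\omega,0)$. In particular $(\neg E(h))^\circ$ is
empty. The predicate of $\neg\neg E(h)$ is a product over this empty groupoid, so the base
term $\lambda g.\,g\,(\omega,0)$ has a witness.

An element of $E(h)'(\omega,0)$ would have its first component in $\N'(\omega)$, which is
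empty. Hence the predicates of $E(h)$ and of $\tr{E(h)}$ are empty everywhere.
\end{proof}

\begin{corollary}\label{cormp}
The type $\MP$ has no closed term in the predicate model, and so it is not derivable in
$\T$. The same is true of its variant with conclusion $\tr{E(h)}$.
\end{corollary}

Corollaries \ref{corcc} and \ref{cormp} prove Theorem~\ref{main}.

\section{Conclusion}

The proof is short because the two difficulties of sheaf semantics do not arise. The
universe only has to carry subsets, so univalence reduces to the fact that a bijection
respecting two subsets in both directions maps one onto the other. Truncation is ordinary
existence in the meta-theory, so nothing has to be completed.

Stack models remain more informative in two ways that go beyond Theorem~\ref{main}. They
can be built in a constructive meta-theory, whereas we have worked classically. They can
also validate the negation of countable choice, which the predicate model cannot, since
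its base satisfies $\CC$.

We expect that the same two counterexamples can be used for a hierarchy of univalent
universes, by taking the simplicial model of $M$ as the base and gluing as in
\cite{Shulman15}. The predicates would then no longer be set-valued, and we have not
checked the details.

\end{document}
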